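\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\Spec}{Spec}

\title[The Hyry--J\"arvilehto formula]{A short proof of the Hyry--J\"arvilehto formula for jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyry and J\"arvilehto described the jumping numbers of a complete ideal of finite colength in a
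two-dimensional regular local ring by means of numerical semigroups. We give a short and
self-contained proof of their formula. It uses a rounding procedure on the dual graph, the
unimodularity of the intersection form, and one linear identity.
\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals of an ideal shrink as their exponent grows, and the exponents at which they do
so are its jumping numbers. On a smooth surface these numbers are determined by the combinatorics of
a resolution. J\"arvilehto found in~\cite{J} a closed formula for simple complete ideals, and Naie
treated unibranch curves in~\cite{N}, starting from the work of Smith and Thompson~\cite{ST}.
Algorithms for arbitrary ideals are due to Tucker~\cite{T} and to Alberich-Carrami\~nana,
\`Alvarez Montaner and Dachs-Cadefau~\cite{AAD}. Hyry and J\"arvilehto gave a combinatorial criterion
in~\cite{HJ1}, and used it in~\cite{HJ2} to obtain a formula for every complete ideal of finite
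colength. The aim of this note is to give a simpler proof of that formula.

To state it, let $R$ be a two-dimensional regular local ring with algebraically closed residue field,
and let $\fa\subsetneq R$ be a complete ideal of finite colength. Fix a principalization of $\fa$, not
necessarily minimal, with dual graph $\Gamma$. Each vertex $i$ carries a valuation $v_i$ and a simple
complete ideal $\fp_i$. Write $\fa=\prod_i\fp_i^{\widehat d_i}$, $d_i=v_i(\fa)$ and
$V_{i,j}=v_i(\fp_j)$. A vertex $\mu$ has $v_\Gamma(\mu)$ neighbours $\nu\sim\mu$, one in each connected
component $\Gamma^\mu_\nu$ of $\Gamma\smallsetminus\{\mu\}$. Let $s^\mu_\nu$ be the greatest common
divisor of the numbers $V_{\mu,i}$ with $i\in\Gamma^\mu_\nu\cup\{\mu\}$, and let $S^\mu$ be the monoid
generated by $V_{\mu,\mu}$ and the $s^\mu_\nu$. Then \cite[Theorem~23]{HJ2}, which is
Theorem~\ref{main} below, says that $\xi>0$ is a jumping number supported at $\mu$ if and only if
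$$
d_\mu\xi+(v_\Gamma(\mu)-2)V_{\mu,\mu}
-\sum_{\nu\sim\mu}s^\mu_\nu\left\lceil\sum_{i\in\Gamma^\mu_\nu}
\frac{\widehat d_iV_{\mu,i}}{s^\mu_\nu}\,\xi\right\rceil^{+}\in S^\mu,
$$
where $\lceil x\rceil^+:=\max\{1,\lceil x\rceil\}$.

The only earlier proof known to us is the one in~\cite{HJ2}. It has three ingredients. The first is a
calculus of transforms which moves the factors of $\fa$ next to $\mu$. The second is a determination
of the generators and the largest gap of the semigroup of values on each branch, based on the theory
of simple ideals in~\cite{J}. The third is the criterion of~\cite{HJ1}.

Our proof does without the first two, and replaces the third by a direct argument.
Proposition~\ref{local} shows that being supported at $\mu$ is a condition on the coefficients of a
divisor at $\mu$ and its neighbours only. Lemma~\ref{edge} rewrites this condition in the dual basis,
where it becomes the formula. The point is that the local condition puts no sign restriction on the
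factors along a branch. We therefore need only the \emph{group} generated by the values on the
branch, and not their semigroup.

The idea of building an antinef divisor by rounding outwards along the tree, used in the second half
of the proof of Proposition~\ref{local}, is taken from \cite[Lemmas~5--7]{HJ1}, where it is traced
back to work of Loeser and Veys. The version needed here is proved in full. Apart from the standard
facts recalled in Section~\ref{prelim}, no result is quoted in the proof.

\section{Preliminaries}\label{prelim}

We keep the notation of~\cite{HJ2}, and refer to~\cite{L} and~\cite{J} for background on complete
ideals. The set $\bbN$ contains $0$.

\subsubsection*{About exceptional divisors}

Let $X\to\Spec R$ be a composition of point blowups such that $\fa\cO_X=\cO_X(-D)$. Let $E_i$
$(i\in\Gamma)$ be the exceptional prime divisors, and set $\Lambda=\bigoplus_i\bbZ E_i$ and
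$\Lambda_\bbR=\bbR\otimes\Lambda$. Put $w_\Gamma(i)=-E_i^2$, and write $i\sim j$ if $E_i$ and $E_j$ are
distinct and meet. The coefficients of a divisor are denoted by the corresponding small letter. The
\emph{factors} of $G=\sum_ig_iE_i\in\Lambda_\bbR$ are the numbers
\begin{equation}\label{hat}
\widehat g_i:=-G\cdot E_i=w_\Gamma(i)g_i-\sum_{j\sim i}g_j.
\end{equation}

The total transforms of the exceptional curves of the blowups form a basis of $\Lambda$ whose
intersection matrix is minus the identity. So the intersection form is unimodular, and the divisors
$\widehat E_i$ defined by $\widehat E_i\cdot E_j=-\delta_{i,j}$ form a basis of $\Lambda$ as well.
Writing $\widehat E_i=\sum_jV_{i,j}E_j$, we get a symmetric matrix of positive integers
$V_{i,j}=v_i(\fp_j)$, and
\begin{equation}\label{inv}
g_i=\sum_{j\in\Gamma}V_{i,j}\,\widehat g_j.
\end{equation}
In particular, \emph{a divisor with integer factors has integer coefficients}.

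A divisor $F\in\Lambda$ is \emph{antinef} if all its factors are nonnegative. The divisor $D$ is
antinef, and every $d_i$ is positive. The canonical divisor $K\in\Lambda$ satisfies the adjunction
formula $\widehat k_i=2-w_\Gamma(i)$.

\subsubsection*{Dual graph}

With the relation $\sim$, the set $\Gamma$ is a tree. A vertex $i$ has $v_\Gamma(i)$ neighbours, and it
is an \emph{end} if $v_\Gamma(i)\le1$.

From now on we fix a vertex $\mu$ and orient $\Gamma$ away from it. Every $i\ne\mu$ then has one
\emph{parent}, its neighbour in the direction of $\mu$, and $v_\Gamma(i)-1$ \emph{children}. For
$\nu\sim\mu$, the \emph{branch} $\Gamma^\mu_\nu$ consists of $\nu$ and its descendants. The only edge
leaving this branch is $\nu\sim\mu$.

\begin{defn}
A vertex $i\neq\mu$ is bare if $\widehat d_j=0$ for $j=i$ and for every descendant $j$ of $i$.
\end{defn}

\subsubsection*{Jumping numbers}

The \emph{jumping numbers} of $\fa$ are the numbers $\xi>0$ at which the multiplier ideal
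$\cJ(\fa^\xi)=H^0(X,\cO_X(K-\lfloor\xi D\rfloor))$ drops. By \cite[Propositions~6.7 and~7.2]{J} they are
exactly the numbers
$$
\xi_F=\min_{i\in\Gamma}\frac{f_i+k_i+1}{d_i},\qquad F\in\Lambda\text{ antinef}.
$$
As in~\cite{HJ2}, the set $\cH^\fa_\mu$ of jumping numbers \emph{supported at} $\mu$ is defined to
consist of the numbers $\xi_F$ for those antinef $F$ for which the minimum is attained at $\mu$.

It is convenient to replace $F$ by $A=F+K+\sum_iE_i$. Then $a_i=f_i+k_i+1$, while \eqref{hat} and
adjunction give $\widehat a_i=\widehat f_i+2-v_\Gamma(i)$. Thus, by definition, $\xi\in\cH^\fa_\mu$ if and
only if some $A\in\Lambda$ satisfies
\begin{equation}\label{global}
a_\mu=\xi d_\mu,\qquad a_i\ge\xi d_i\quad\text{and}\quad
\widehat a_i\ge2-v_\Gamma(i)\quad\text{for all }i\in\Gamma.
\end{equation}

\section{Modification of the coefficients}

We first show that the conditions \eqref{global} can be traded for conditions at $\mu$ and its
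neighbours.

\begin{prop}\label{local}
Let $\xi>0$. Then $\xi\in\cH^\fa_\mu$ if and only if there is $A\in\Lambda$ such that
\begin{itemize}
\item[i)] $a_\mu=\xi d_\mu$ and $\widehat a_\mu\ge2-v_\Gamma(\mu)$;
\item[ii)] $a_\nu\ge\xi d_\nu$ for every $\nu\sim\mu$, with strict inequality if $\nu$ is bare.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $A\in\Lambda$ satisfies \eqref{global}. Only the strictness in ii) needs proof. Assume
that $\nu\sim\mu$ is bare and $a_\nu=\xi d_\nu$, and consider the divisor
$$
Y:=\sum_{i\in\Gamma^\mu_\nu}(a_i-\xi d_i)E_i,
$$
whose coefficients are nonnegative. It agrees with $A-\xi D$ on $\Gamma^\mu_\nu\cup\{\mu\}$, so
$\widehat y_i=\widehat a_i-\xi\widehat d_i=\widehat a_i$ for $i\in\Gamma^\mu_\nu$. Its other factors
vanish, because $y_\nu=0$. Hence $Y$ has integer factors, and therefore integer coefficients. Among
the vertices $i\in\Gamma^\mu_\nu$ with $y_i=0$, of which $\nu$ is one, choose one farthest from $\mu$.
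Each of its $v_\Gamma(i)-1$ children $j$ has $y_j\ge1$. Thus
$$
\widehat a_i=\widehat y_i=-\sum_{j\sim i}y_j\le1-v_\Gamma(i),
$$
which contradicts \eqref{global}.

Conversely, let $A\in\Lambda$ satisfy i) and ii). We keep its coefficients at $\mu$ and at the
neighbours of $\mu$, so that $\widehat a_\mu$ does not change, and redefine the others in order of
increasing distance from $\mu$. Once $a_i$ is fixed, put $\lambda_i:=a_i/d_i$. For a child $j$ of a
vertex $i\ne\mu$, set
$$
a_j:=\begin{cases}
\lfloor\lambda_id_j\rfloor+1&\text{if $j$ is bare},\\
\lceil\lambda_id_j\rceil&\text{otherwise}.
\end{cases}
$$
By this rule and ii), every $i\neq\mu$ with parent $p$ satisfies $\lambda_i\ge\lambda_p$, strictly if
$i$ is bare. In particular, $\lambda_i\ge\lambda_\mu=\xi>0$ for all $i$. To obtain \eqref{global}, it
remains to bound $\widehat a_i$ for $i\ne\mu$. Applying \eqref{hat} to $A-\lambda_iD$, whose
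coefficient at $i$ is zero, we get
$$
\widehat a_i+v_\Gamma(i)-1
=\lambda_i\widehat d_i+(\lambda_i-\lambda_p)d_p
+\sum_{j\text{ child of }i}(\lambda_id_j+1-a_j).
$$
All terms on the right are nonnegative. The first is positive if $\widehat d_i>0$, and the second is
positive if $i$ is bare. In the remaining case $i$ has a child $j$ which is not bare, and the term of
that child is positive. So the integer on the left is at least $1$, that is,
$\widehat a_i\ge2-v_\Gamma(i)$.
\end{proof}

\section{Semigroup of a vertex}

Following \cite[Section~4]{HJ2}, we set
\begin{equation}\label{S}
s^\mu_\nu:=\gcd\{V_{\mu,i}\mid i\in\Gamma^\mu_\nu\cup\{\mu\}\}
\quad\text{and}\quad
S^\mu:=\bbN V_{\mu,\mu}+\sum_{\nu\sim\mu}\bbN s^\mu_\nu.
\end{equation}

\begin{notation}
For $\nu\sim\mu$ and $G\in\Lambda_\bbR$, write
$$
\Psi_\nu(G):=\sum_{i\in\Gamma^\mu_\nu}\widehat g_iV_{\mu,i}.
$$
Grouping the terms of \eqref{inv} by branches gives
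\begin{equation}\label{split}
g_\mu=\widehat g_\mu V_{\mu,\mu}+\sum_{\nu\sim\mu}\Psi_\nu(G).
\end{equation}
\end{notation}

The next lemma is a summation by parts. Its case $G=\widehat E_\nu$ is contained in
\cite[Lemma~10]{HJ2}, and relations of this kind are familiar from the theory of splice
diagrams~\cite{EN}.

\begin{lem}\label{edge}
For $\nu\sim\mu$ and $G\in\Lambda_\bbR$ we have
$$
\Psi_\nu(G)=V_{\mu,\mu}\,g_\nu-V_{\mu,\nu}\,g_\mu.
$$
Moreover, $\Psi_\nu(\Lambda)=s^\mu_\nu\bbZ$.
\end{lem}

\begin{proof}
Let $T=\sum_{i\in\Gamma^\mu_\nu}V_{\mu,i}E_i$ be the part of $\widehat E_\mu$ lying on the branch. The
factors of $\widehat E_\mu$ vanish on the branch, so \eqref{hat} gives $\widehat t_\nu=V_{\mu,\mu}$,
$\widehat t_\mu=-V_{\mu,\nu}$, and $\widehat t_i=0$ for all other $i$. The first claim follows, as
$\Psi_\nu(G)=-G\cdot T=\sum_ig_i\widehat t_i$.

The group $\Psi_\nu(\Lambda)$ is generated by the numbers $\Psi_\nu(\widehat E_i)=V_{\mu,i}$ with
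$i\in\Gamma^\mu_\nu$, and it contains $\Psi_\nu(E_\nu)=V_{\mu,\mu}$. Hence it is $s^\mu_\nu\bbZ$.
\end{proof}

The following two remarks are not needed for the proof of Theorem~\ref{main}. They recover further
descriptions of $s^\mu_\nu$ and $S^\mu$ from~\cite{HJ2}.

\begin{rem}
In the introduction of~\cite{HJ2}, $s^\mu_\nu$ is the greatest common divisor of the $V_{\mu,\tau}$,
where $\tau$ runs over the ends of $\Gamma$ lying in $\Gamma^\mu_\nu$. This agrees with \eqref{S}.
Indeed, any other vertex $p$ of $\Gamma^\mu_\nu\cup\{\mu\}$ has a child $i\in\Gamma^\mu_\nu$, and
$\widehat E_\mu\cdot E_i=0$ reads
$$
V_{\mu,p}=w_\Gamma(i)V_{\mu,i}-\sum_{j\text{ child of }i}V_{\mu,j}.
$$
By descending induction on the distance from $\mu$, each $V_{\mu,p}$ is an integer combination of the
$V_{\mu,\tau}$.
\end{rem}

\begin{rem}\label{two}
Lemma~\ref{edge} shows that $s^\mu_\nu=\gcd\{V_{\mu,\mu},V_{\mu,\nu}\}$. Blowing up a point of $E_\mu$
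either gives $\mu$ a new neighbour $\eta$ with $V_{\mu,\eta}=V_{\mu,\mu}$, or replaces a neighbour $\nu$
by $\eta$ with $V_{\mu,\eta}=V_{\mu,\mu}+V_{\mu,\nu}$. Neither changes $S^\mu$, nor does a blowup away
from $E_\mu$. So $S^\mu$ can be computed when $E_\mu$ has just been created. At that stage $\mu$ has at
most two neighbours, and $V_{\mu,\mu}-\sum_{\nu\sim\mu}V_{\mu,\nu}=1$. Hence $S^\mu$ is either $\bbN$ or
generated by two coprime integers (cf.~\cite[Remark~22]{HJ2}).
\end{rem}

\section{Main result}

\begin{thm}[Hyry--J\"arvilehto]\label{main}
Let $\mu\in\Gamma$ and $\xi>0$. Then $\xi\in\cH^\fa_\mu$ if and only if the number
$$
h^\fa_\mu(\xi):=d_\mu\xi+(v_\Gamma(\mu)-2)V_{\mu,\mu}
-\sum_{\nu\sim\mu}s^\mu_\nu\left\lceil\sum_{i\in\Gamma^\mu_\nu}
\frac{\widehat d_iV_{\mu,i}}{s^\mu_\nu}\,\xi\right\rceil^{+}
$$
belongs to $S^\mu$.
\end{thm}

\begin{rem}
Taking the $a_\nu$ in Proposition~\ref{local} as small as possible gives an equivalent test without
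semigroups: $\xi>0$ lies in $\cH^\fa_\mu$ if and only if $\xi d_\mu\in\bbZ$ and
\begin{equation}\label{test}
w_\Gamma(\mu)\xi d_\mu+v_\Gamma(\mu)-2\ \ge
\sum_{\substack{\nu\sim\mu\\ \text{bare}}}\bigl(\lfloor\xi d_\nu\rfloor+1\bigr)
+\sum_{\substack{\nu\sim\mu\\ \text{not bare}}}\lceil\xi d_\nu\rceil.
\end{equation}
If all neighbours were rounded like the bare ones, this would read
$-\lfloor\xi D\rfloor\cdot E_\mu\ge2$. That is the criterion of Smith and Thompson for $E_\mu$ to
contribute $\xi$ on a complex surface (see \cite{ST} and \cite[Section~4]{T}).
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\nu\sim\mu$, let $c_\nu$ be the least positive multiple of $s^\mu_\nu$ which is at least
$\xi\Psi_\nu(D)$. Then
$$
h^\fa_\mu(\xi)=\xi d_\mu+(v_\Gamma(\mu)-2)V_{\mu,\mu}-\sum_{\nu\sim\mu}c_\nu.
$$

Consider any $A\in\Lambda$ with $a_\mu=\xi d_\mu$. Lemma~\ref{edge}, applied to $A-\xi D$, gives
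$$
\Psi_\nu(A)-\xi\Psi_\nu(D)=V_{\mu,\mu}(a_\nu-\xi d_\nu).
$$
The number $\Psi_\nu(D)$ is zero if $\nu$ is bare, and positive otherwise. So condition ii) of
Proposition~\ref{local} says precisely that each $\Psi_\nu(A)$ is positive and at least
$\xi\Psi_\nu(D)$. As $\Psi_\nu(A)\in s^\mu_\nu\bbZ$, this means that $\Psi_\nu(A)\ge c_\nu$. Therefore
$\xi\in\cH^\fa_\mu$ if and only if $\xi d_\mu=a_\mu$ for some $A\in\Lambda$ with
$$
\widehat a_\mu\ge2-v_\Gamma(\mu)\quad\text{and}\quad\Psi_\nu(A)\ge c_\nu\text{ for all }\nu\sim\mu.
$$

The factors of $A\in\Lambda$ are arbitrary integers, and the branches are disjoint and do not contain
$\mu$. Hence $\widehat a_\mu\in\bbZ$ and the numbers $\Psi_\nu(A)\in\Psi_\nu(\Lambda)=s^\mu_\nu\bbZ$ can be
prescribed independently. By \eqref{split}, we conclude that $\xi\in\cH^\fa_\mu$ if and only if
$$
\xi d_\mu=(2-v_\Gamma(\mu)+m)V_{\mu,\mu}+\sum_{\nu\sim\mu}(c_\nu+m_\nu s^\mu_\nu)
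$$
for some $m,m_\nu\in\bbN$. This is the condition $h^\fa_\mu(\xi)\in S^\mu$.
\end{proof}

\section{Examples}

\subsubsection*{Two cusps}

\begin{exmp}
Let $x,y$ generate the maximal ideal, and let $\fa=\overline{(x^2,y^3)}\cdot\overline{(x^3,y^2)}$. The
minimal principalization has the chain $\gamma_1\sim\dots\sim\gamma_5$ as its dual graph, with
$$
w_\Gamma=(2,1,5,1,2),\qquad d=(5,10,4,10,5),\qquad\widehat d=(0,1,0,1,0).
$$
For $\mu=\gamma_2$ we have $(V_{\mu,i})_i=(3,6,2,4,2)$. The neighbour $\gamma_1$ is bare,
$s^\mu_{\gamma_1}=3$ and $s^\mu_{\gamma_3}=2$. Thus $S^\mu=\bbN\smallsetminus\{1\}$ and
$h^\fa_\mu(t/10)=t-3-2\lceil t/5\rceil$, so that
$$
\cH^\fa_{\gamma_2}=\left\{\frac t{10}\ \middle|\ t=5,7,9,10,11,12,\dots\right\}.
$$
For $\mu=\gamma_3$ we have $(V_{\mu,i})_i=(1,2,1,2,1)$, $S^\mu=\bbN$ and
$h^\fa_\mu(\xi)=4\xi-2\lceil2\xi\rceil$. Hence $\cH^\fa_{\gamma_3}$ consists of the positive multiples of
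$1/2$. At $\xi=1/2$ we have $\lfloor\xi D\rfloor\cdot E_{\gamma_3}=0$, so it matters in \eqref{test}
that the neighbours of $\gamma_3$ are not bare. The corresponding curve is the example in~\cite{ST}
whose log canonical threshold is contributed by no single exceptional divisor.
\end{exmp}

\subsubsection*{A star of valence four}

\begin{exmp}
In \cite[Example~31]{HJ2} the vertex $\gamma_1$ has weight $7$ and $d_{\gamma_1}=31$. None of its
neighbours is bare, and $D$ has the coefficients $78$, $37$, $68$ and $34$ there. For $\xi=t/31$,
subtracting $6t$ from both sides of \eqref{test} leaves
$$
t+2\ge\left\lceil\frac{16t}{31}\right\rceil+2\left\lceil\frac{6t}{31}\right\rceil
+\left\lceil\frac{3t}{31}\right\rceil.
$$
This is the inequality that Hyry and J\"arvilehto obtain from the valuation matrix.
\end{exmp}

\end{document}
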